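# A short proof of the wavefunction theorem for the chromatic Lagrangian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schrader, Shen and Zaslow attach a wavefunction to each framed seed reached from the necklace by admissible moves. They prove that it is independent of the path, and that it satisfies Ooguri–Vafa integrality if the mutations can be chosen primitive. Their integrality proof quotes the Kontsevich–Soibelman theorem on admissible series. We give a short, self-contained proof of both assertions and remove the primitivity hypothesis. Integrality follows from two elementary $q$-series identities by one induction, which also reproves the Kontsevich–Soibelman theorem.

## 1. The theorem

Put $s=-q$, $\mathbb N=\mathbb Z_{\ge0}$, $[p]_+=\max(p,0)$ and $[n]!=(1-q^2)(1-q^4)\cdots(1-q^{2n})$. The quantum dilogarithm $\Phi(z)=\prod_{n\ge0}(1+q^{2n+1}z)^{-1}$ satisfies $\Phi(q^2z)=(1+qz)\Phi(z)$. Comparing coefficients gives Euler's expansions
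$$
\Phi(z)=\sum_{n\ge0}\frac{(sz)^n}{[n]!},\qquad
\Phi(z)^{-1}=\sum_{n\ge0}\frac{q^{n^2}z^n}{[n]!}. \tag{1}
$$

We recall the setting of [SSZ, §§3, 4, 6]. Fix $g\ge1$, and let
$$
\mathcal O=\mathbb Z((q))[[X_1,\dots,X_g]],\qquad \mathcal K=\mathcal O[X_1^{-1},\dots,X_g^{-1}].
$$
On $\mathcal K$, let $U_i$ be multiplication by $X_i$, and let $V_i$ be the substitution $X_i\mapsto q^2X_i$. A *monomial of degree* $m$ is an operator
$$
s^rq^{m\cdot n}U^mV^n,\qquad (r,m,n)\in\mathbb Z\times\mathbb Z^g\times\mathbb Z^g .
$$

A *framed seed* is recorded by its family of monomial labels $(M_a)_{a\in E}$, up to renaming the edge set $E$. The labels determine the skew form through
$$
M_aM_b=q^{2\langle a,b\rangle}M_bM_a .
$$
Define $M_v$ for $v\in\mathbb Z^E$ by adding the triples $(r,m,n)$, so that $M_{v+w}=q^{-\langle v,w\rangle}M_vM_w$.

The *admissible moves* are the following. Each comes with an invertible operator $K$ on $\mathcal K$.

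* **Framing changes and rescalings.** Here $KX^w=q^{w^T\Omega w}X^w$ for a symmetric integer matrix $\Omega$, or $KX^w=s^{\delta\cdot w}X^w$ for some $\delta\in\mathbb Z^g$. The new labels are $KM_aK^{-1}$.
* **Mutation at $e\in E$ with sign $\epsilon=\pm1$.** This is allowed when the degree of $M_e^\epsilon$ lies in $\mathbb N^g\setminus\{0\}$. The new labels and the operator are
$$
M'_e=M_e^{-1},\qquad M'_a=M_{a+[\epsilon\langle a,e\rangle]_+e}\quad(a\ne e),\qquad K=\Phi(M_e^\epsilon)^{-\epsilon}.
$$
The mutation is *primitive* if that degree is a primitive vector.

Each move is undone by an admissible move with operator $K^{-1}$. For the mutation $(e,\epsilon)$, this is $(e,-\epsilon)$. Each $K$ preserves the set of series in $\mathcal O$ with constant term $1$.

The *necklace seed* [SSZ, §8.1] has bead edges $\alpha_k,\beta_k$ and strands $\gamma_k$, for $1\le k\le g+1$. With $V_0=V_{g+1}=1$, its labels are
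$$
M_{\alpha_k}=s^{-1}V_{k-1}V_k^{-1},\qquad M_{\beta_k}=s^{-1}V_kV_{k-1}^{-1},
$$
$$
M_{\gamma_k}=s^{-1}U_k\quad(k\le g),\qquad M_{\gamma_{g+1}}=s^{2g-1}(U_1\cdots U_g)^{-1}.
$$

**Theorem.** *Let a sequence of admissible moves, with operators $K_1,\dots,K_\ell$, lead from the necklace seed to a framed seed $\mathbf i$. Put $\Psi=K_\ell\cdots K_1\cdot1$.*

**(a)** *The series $\Psi$ depends only on $\mathbf i$.*

**(b)** *There are integers $n_{d,j}$, only finitely many of them nonzero for each $d$, such that*
$$
\Psi=\prod_{d\in\mathbb N^g\setminus\{0\}}\ \prod_{j\in\mathbb Z}\Phi\big((-q)^jX^d\big)^{n_{d,j}}.
$$

This is the main theorem of [SSZ] (Theorem 6.2 there), except that [SSZ] proves (b) only when $\mathbf i$ can be reached using primitive mutations. The interpretation of the $n_{d,j}$ in terms of open Gromov–Witten invariants is a conjecture in [SSZ], and we do not address it.

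## 2. Previous proofs, and what is new

The hard part is (b). In [SSZ] it is deduced from the theorem of Kontsevich and Soibelman [KS, §6.1] that framing changes preserve factorizations of this form. That theorem amounts to the integrality of Nahm sums, which is Proposition 1 below. Its known proofs include the following.

* Kontsevich and Soibelman use cohomological Hall algebras and factorization systems. For symmetric quivers, Efimov [E] proves freeness of the Hall algebra, and Dotsenko and Mozgovoy [DM] use vertex algebras. These last two approaches also give positivity, which is neither needed nor reproved here.
* Garoufalidis, Scholze, Wheeler and Zagier [GSWZ] give an elementary proof. It uses the $q$-difference equations of a Nahm sum and the behaviour of its logarithm at roots of unity.
* Jankowski, Kucharski, Larraguível, Noshchenko and Sułkowski [JKLNS] iterate the linking and unlinking identities of Ekholm, Kucharski and Longhi [EKL] to reach a diagonal quiver, in general infinite. The remaining one-variable case is Reineke's theorem on loop quivers [R], proved with a degenerate Hall algebra and the combinatorics of cyclic words.

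Our proof is closest to the last of these. We use the *linking* and *redundant pair* identities of [EKL, §4], and we prove both. The idea of removing off-diagonal entries by linking comes from [JKLNS].

The new point is that these two identities also settle the one-variable case. By induction on degree, linking shows that the obstruction to integrality does not depend on the off-diagonal entries. The redundant pair then shows that the obstructions for $a$ loops and $a+1$ loops differ by a unit, and there is no obstruction for $a=0$. So we need no Hall algebra, no analysis at roots of unity, no infinite quiver and no separate theorem on loop quivers. We apply the result directly to $\Psi$, which is why primitivity is unnecessary.

For (a) we keep the strategy of [SSZ], which is to transport the face relations along the path. We combine the additive and multiplicative face relations into one relation between affine maps. Its invariance then follows from a single identity, (7).

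## 3. Proof of integrality

### Exponents

Every $F\in\mathbb Z((s))[[z_1,\dots,z_N]]$ with constant term $1$ has a unique factorization
$$
F=\prod_{k\in\mathbb N^N\setminus\{0\}}\ \prod_j\Phi(s^jz^k)^{c_{k,j}},
\qquad c_k(F):=\sum_jc_{k,j}s^j\in\mathbb Z((s)).
$$
Indeed, the inner product converges coefficientwise in the $s$-adic topology and equals $1+\frac{s}{1-s^2}c_kz^k+O(z^{2k})$. Since $s/(1-s^2)$ is a unit of $\mathbb Z((s))$, we can solve uniquely for the $c_k$ by induction on $|k|=\sum_i k_i$.

Call $F$ *integral* if every $c_k(F)$ is a Laurent polynomial. Part (b) says that $\Psi$ is integral.

By uniqueness, the exponents $c_k$ add when series are multiplied, and setting $z_i=0$ does not change those $c_k$ with $k_i=0$. Likewise, if $G$ is obtained from $F$ by a substitution $z_i=s^{r_i}X^{d_i}$, with $r_i\in\mathbb Z$ and nonzero nonnegative integer vectors $d_i$, then
$$
c_d(G)=\sum_{k:\ \sum k_id_i=d}s^{r\cdot k}\,c_k(F). \tag{2}
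$$
We call such a $G$ a *specialization* of $F$. The sum in (2) is finite, so specialization preserves integrality.

### Nahm sums

For a symmetric integer $N\times N$ matrix $A$, write $A(k)=k^TAk$ and put
$$
F_A(z_1,\dots,z_N)=\sum_{k\in\mathbb N^N}\frac{q^{A(k)}z^k}{[k_1]!\cdots[k_N]!},
\qquad c^A_k=c_k(F_A).
$$
By (1), $F_{(0)}(sz)=\Phi(z)$ and $F_{(1)}(z)=\Phi(z)^{-1}$.

We need the classical identity
$$
\frac1{[a]!\,[b]!}=\sum_{l=0}^{\min(a,b)}\frac{q^{2(a-l)(b-l)}}{[a-l]!\,[b-l]!\,[l]!}. \tag{3}
$$
To prove it, note that the number of $a\times b$ matrices of rank $l$ over $\mathbb F_p$ is
$$
\prod_{i=0}^{l-1}\frac{(p^a-p^i)(p^b-p^i)}{p^l-p^i}.
$$
These numbers sum to $p^{ab}$, which is (3) at $q^2=1/p$. This holds for every prime $p$, so (3) holds as an identity of rational functions.

**Proposition 1.** *Every $F_A$ is integral.*

*Proof.* Fix $n\ge1$, and assume that $c^A_k$ is a Laurent polynomial whenever $|k|<n$, for all matrices $A$ of all sizes. Let $|k|=n$, and write $\equiv$ for equality modulo $\mathbb Z[s^{\pm1}]$.

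*Step 1: the off-diagonal entries do not matter.* Choose two different indices, say $1$ and $2$. Insert (3) for the corresponding two factorials in $F_A$, and use $l$, $a-l$, $b-l$ as new summation variables $h_0,h_1,h_2$. This gives
$$
F_A(z_1,\dots,z_N)=F_{A'}(z_1z_2,\,z_1,\dots,z_N),
$$
where $A'$ is the symmetric integer matrix defined by
$$
A'(h_0,h_1,\dots,h_N)=A(h_1+h_0,\,h_2+h_0,\,h_3,\dots,h_N)+2h_1h_2 .
$$
Setting $h_0=0$ leaves the matrix $A^+$ obtained from $A$ by adding $1$ to $A_{12}$ and $A_{21}$. So (2) gives
$$
c^A_k=c^{A^+}_k+\sum_{l=1}^{\min(k_1,k_2)}c^{A'}_{(l,\;k_1-l,\;k_2-l,\;k_3,\dots,k_N)} .
$$
The indices in the sum have size $n-l<n$. Hence $c_k^A\equiv c_k^{A^+}$.

Using this congruence in either direction, we may replace every off-diagonal entry by $0$. The Nahm sum then becomes $\prod_iF_{(A_{ii})}(z_i)$. Therefore
$$
c^A_k\equiv
\begin{cases}
c_n^{(A_{ii})}&\text{if }k_i=n\text{ for some }i,\\
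0&\text{otherwise.}
\end{cases} \tag{4}
$$

*Step 2: the diagonal entries do not matter.* For $a\in\mathbb Z$, let
$$
B=\begin{pmatrix}a&a\\a&a+1\end{pmatrix},\qquad\text{so that}\quad B(h_1,h_2)=a(h_1+h_2)^2+h_2^2 .
$$
By (1), the coefficient of $z^l$ in $F_B(sz,z)$ is $q^{al^2}$ times the coefficient of $z^l$ in $\Phi(z)\Phi(z)^{-1}$. Thus $F_B(sz,z)=1$. By (2) and (4),
$$
0=\sum_{k_1+k_2=n}s^{k_1}c^B_{(k_1,k_2)}\equiv s^nc_n^{(a)}+c_n^{(a+1)} .
$$
Since $F_{(0)}(z)=\Phi(s^{-1}z)$, we have $c_n^{(0)}\equiv0$. Hence $c_n^{(a)}\equiv0$ for all $a\in\mathbb Z$, and (4) completes the induction. ∎

### The wavefunction is a specialized Nahm sum

The next lemma is the usual normal-ordering computation; compare [EKL, §1.4].

**Lemma 2.** *The operator of an admissible move takes specializations of Nahm sums to specializations of Nahm sums.*

*Proof.* Consider $F_A$ at $z_i=s^{r_i}X^{d_i}$. A framing change adds $d_i^T\Omega d_j$ to $A_{ij}$. A rescaling adds $\delta\cdot d_i$ to $r_i$.

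For a mutation, write $M=M_e^\epsilon=s^rq^{m\cdot n}U^mV^n$, with $m\in\mathbb N^g\setminus\{0\}$. Then
$$
M^l\,z^k=q^{\,l^2m\cdot n+2l\sum_ik_i\,n\cdot d_i}\,(s^rX^m)^l\,z^k .
$$
By (1), applying $\Phi(M)^{\pm1}$ therefore adds one index $0$ to the Nahm sum, with $A_{0i}=A_{i0}=n\cdot d_i$ and
$$
(A_{00},z_0)=
\begin{cases}
(m\cdot n,\ s^{r+1}X^m)&\text{for }\Phi(M),\\
(m\cdot n+1,\ s^rX^m)&\text{for }\Phi(M)^{-1}.
\end{cases}
$$
This is again a specialization. ∎

The series $1$ is the Nahm sum with no indices. So $\Psi$ is a specialization of a Nahm sum, and it is integral by Proposition 1 and (2). **This proves (b).**

## 4. Proof of path independence

### Face relations

Let $\Gamma$ be a connected cubic graph on the oriented sphere, with edge set $E$. Reading counterclockwise around a face gives a cyclic word in $E$. A *corner* $ab$ is an occurrence of two consecutive letters in such a word. The three corners at a vertex have the form $ab$, $bc$, $ca$.

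Take a framed seed $(M_a)_{a\in E}$ and a series $\Psi\in\mathcal O$ with constant term $1$. Put $Y_a=qM_a$, and let $\tau$ be the translation $f\mapsto f+\Psi$ of $\mathcal K$. We say that $\Gamma$ *fits* the seed and the series if the following two conditions hold.

**(F1)** For all edges $a,b$, we have $\langle a,b\rangle=\#\{\text{corners }ba\}-\#\{\text{corners }ab\}$.

**(F2)** For every face $a_1\cdots a_n$, we have $\tau Y_{a_1}\tau Y_{a_2}\cdots\tau Y_{a_n}=\mathrm{id}_{\mathcal K}$.

Condition (F2) is invariant under cyclic rotation of its factors. Its linear and constant parts are the two face relations of [SSZ, §4.3]:
$$
Y_{a_1}\cdots Y_{a_n}=1,\qquad (1+Y_{a_1}+\dots+Y_{a_1}\cdots Y_{a_{n-1}})\Psi=0 .
$$

A graph that fits has three properties.

1. *It has no loop.* A loop at a cubic vertex bounds a one-sided face, and evaluating (F2) at $0$ would give $\Psi=0$.
2. *If $ab$ and $ba$ are both corners, then $a$ and $b$ bound a bigon.* As there are no loops, these corners lie at different vertices. The boundary walk through one of them then closes up after passing through the other.
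3. *If $a$ lies on a bigon, then $Y_a\Psi=-\Psi$ and $M_a$ has degree $0$.* The equation is (F2) evaluated at $0$. If $M_a$ has degree $m$, then $Y_a\Psi$ is $X^m$ times a unit of $\mathcal O$, so $m=0$.

**Lemma 3.** *The necklace graph fits the necklace seed and the series $1$.*

*Proof.* Its faces are the bigons $\alpha_k\beta_k$ and the two long faces
$$
\alpha_1\gamma_1\alpha_2\gamma_2\cdots\alpha_{g+1}\gamma_{g+1},
\qquad
\beta_{g+1}\gamma_g\beta_g\cdots\gamma_1\beta_1\gamma_{g+1}.
$$
At each corner $ab$ of a long face, $M_aM_b=q^{-2}M_bM_a$. All other pairs of labels commute. This gives (F1).

For a bead edge $a$ we have $Y_a\cdot1=-1$, so $\tau Y_a\tau=Y_a$. Thus all the translations cancel in (F2). What remains is $Y_{\alpha_k}Y_{\beta_k}=1$ for a bigon, and
$$
\prod_{k=1}^g(V_k^{-1}U_kV_k)\cdot q^{2g}(U_1\cdots U_g)^{-1}=1
$$
for either long face. ∎

**Lemma 4.** *Suppose some graph fits a seed and a series $\Psi$. After an admissible move with operator $K$, some graph fits the new seed and $K\Psi$.*

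*Proof.* The translation by $K\Psi$ is $K\tau K^{-1}$. For a framing change or a rescaling, everything is conjugated by $K$, and the same graph fits.

For a mutation at $e$, we flip $e$. Write the corners at the two ends of $e$ as $a_ie$, $eb_i$, $b_ia_i$, for $i=1,2$. The flip changes the face words by
$$
a_i\,e\,b_j\ \longrightarrow\ a_i\,b_j\quad(j\ne i),
\qquad
b_i\,a_i\ \longrightarrow\ b_i\,e\,a_i . \tag{5}
$$
The label $M_e$ has nonzero degree, so by properties 2 and 3 no $a_i$ equals any $b_j$. We allow $a_1=a_2$ and $b_1=b_2$.

*Condition (F1).* Put $p_u=\langle u,e\rangle$. For either sign $\epsilon$, mutation negates $p_u$. For $u,v\neq e$, it adds $[p_u]_+[-p_v]_+-[-p_u]_+[p_v]_+$ to $\langle u,v\rangle$. In terms of corners, it reverses those involving $e$ and adds the four corners $a_ib_j$. The added corners $a_ib_i$ cancel the old corners $b_ia_i$, and the result agrees with (5).

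*Condition (F2).* Conjugate the new operators back by setting $\widetilde Y_u=K^{-1}(qM'_u)K$. We must verify (F2) on the flipped graph for the operators $\widetilde Y_u$ and the old translation $\tau$.

Put $y=Y_e=qM_e$ and $\tilde y=\widetilde Y_e=qM_e^{-1}$. The operators $1+y^{\pm1}$ and $1+\tilde y^{\pm1}$ are invertible on $\mathcal K$, because $M_e^\epsilon$ raises degree. From
$$
f(M_e)M_u=M_uf(q^{-2p_u}M_e),\qquad \Phi(q^2z)=(1+qz)\Phi(z),
$$
we obtain, for either sign $\epsilon$, the usual mutation formulas:
$$
\begin{aligned}
\widetilde Y_u&=Y_u &&\text{if }p_u=0,\ u\ne e,\\
\widetilde Y_u&=Y_u(1+y)=(1+\tilde y^{-1})Y_u &&\text{if }p_u=-1,\\
\widetilde Y_u&=Y_u(1+\tilde y)^{-1}=(1+y^{-1})^{-1}Y_u &&\text{if }p_u=1,\\
\widetilde Y_u&=(1+\tilde y^{-1})\,Y_u\,(1+y) &&\text{if }p_u=-2,\\
\widetilde Y_u&=(1+y^{-1})^{-1}\,Y_u\,(1+\tilde y)^{-1} &&\text{if }p_u=2.
\end{aligned} \tag{6}
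$$
Here $p_u<0$ for the edges $a_i$ and $p_u>0$ for the edges $b_i$. The last two lines are the cases $u=a_1=a_2$ and $u=b_1=b_2$.

Thus each end of $u$ that meets $e$ contributes one extra factor. In a face word, write that factor on the side of $Y_u$ corresponding to that end.

For any linear operator $w$ with $w$ and $1+w$ invertible,
$$
\tau\,w\,\tau=(1+w)\,\tau\,(1+w^{-1})^{-1}, \tag{7}
$$
since both sides send $f$ to $wf+(1+w)\Psi$. By (7), the new subwords $a_ib_j$ and $b_iea_i$ in (5) contribute
$$
Y_{a_i}(1+y)\,\tau\,(1+y^{-1})^{-1}Y_{b_j}=Y_{a_i}\,\tau\,Y_e\,\tau\,Y_{b_j},
$$
$$
Y_{b_i}(1+\tilde y)^{-1}\,\tau\,\tilde y\,\tau\,(1+\tilde y^{-1})Y_{a_i}=Y_{b_i}\,\tau\,Y_{a_i}.
$$
These are the contributions of the old subwords. So the cyclic product around each face is unchanged. ∎

### Conclusion

Suppose two paths lead from the necklace seed to the same seed, with total operators $P$ and $Q$. Follow the first path and return along the second. By Lemmas 3 and 4, some cubic graph $\Gamma$ fits the necklace labels and the series $\Psi_0=Q^{-1}P\cdot1$. We must show that $\Psi_0=1$.

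The bead labels commute with each other, and so do the strand labels. At each vertex of $\Gamma$, two of the three edges are of the same kind, so their labels commute. By (F1) and property 2, these two edges bound a bigon. By property 3 they are bead edges, since strand labels have nonzero degree.

The graph has $2g+2$ vertices, so this accounts for all $4g+4$ ends of bead edges. Hence every bead edge lies on a bigon.

Property 3 for $\alpha_k$ now gives $V_{k-1}\Psi_0=V_k\Psi_0$. Since $V_0=1$, every $V_k$ fixes $\Psi_0$. So $\Psi_0$ equals its constant term $1$, and $P\cdot1=Q\cdot1$. **This proves (a).** ∎

## 5. Two by-products

The two results on which the original proof rests follow from the arguments above.

**The Kontsevich–Soibelman theorem.** *A series $F\in\mathcal O$ with constant term $1$ is integral if and only if its image under a framing change is integral. The same holds for the operator of any admissible mutation.*

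Modulo terms of degree greater than $D$, an integral series is a finite product of factors $\Phi(s^jX^d)^{\pm1}$. By (1), this product is a specialization of a diagonal Nahm sum. The operator $K$ does not lower degrees, so Lemma 2 and Proposition 1 show that $c_d(KF)$ is a Laurent polynomial for $|d|\le D$. As $D$ is arbitrary, $KF$ is integral. For the converse, use $K^{-1}$.

**Compatibility of the chromatic ideals** [SSZ, Theorem 4.4]. *If two loop-free cubic planar graphs differ by a flip, the quantum mutation (6) identifies their chromatic ideals in the localized quantum torus.*

These left ideals are generated by the face relations and one relation fixing the monomial attached to the sum of all edges. That monomial is central and is preserved by mutation. The flipped edge lies on no bigon, since otherwise the flip would create a loop.

Now replace $\mathcal K$ by any module over the localized quantum torus generated by a vector $\Psi$. The products $Y_{a_1}\cdots Y_{a_n}$ around faces are central, so (F2) says exactly that the face relations annihilate $\Psi$. By the computation following (7), this holds for one graph if and only if it holds for the other. Taking the module to be the quotient by each ideal in turn gives both inclusions.

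## References

**[DM]** V. Dotsenko and S. Mozgovoy, *DT invariants from vertex algebras*, arXiv:2108.10338.

**[E]** A. I. Efimov, *Cohomological Hall algebra of a symmetric quiver*, Compos. Math. 148 (2012), 1133–1146.

**[EKL]** T. Ekholm, P. Kucharski and P. Longhi, *Multi-cover skeins, quivers, and 3d $\mathcal N=2$ dualities*, arXiv:1910.06193.

**[GSWZ]** S. Garoufalidis, P. Scholze, C. Wheeler and D. Zagier, *The Habiro ring of a number field*, arXiv:2412.04241.

**[JKLNS]** J. Jankowski, P. Kucharski, H. Larraguível, D. Noshchenko and P. Sułkowski, *Quiver diagonalization and open BPS states*, arXiv:2212.04379.

**[KS]** M. Kontsevich and Y. Soibelman, *Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson–Thomas invariants*, Commun. Number Theory Phys. 5 (2011), 231–352.

**[R]** M. Reineke, *Degenerate cohomological Hall algebra and quantized Donaldson–Thomas invariants for $m$-loop quivers*, Doc. Math. 17 (2012), 1–22.

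**[SSZ]** G. Schrader, L. Shen and E. Zaslow, *The chromatic Lagrangian: wavefunctions and open Gromov–Witten conjectures*, arXiv:2302.00159.
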